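# Compact manifold reductions of fibrations: complete obstructions beyond the Klein–Williams range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein and Williams proved that a fibration with a section and with $r$-connected finite fibres, over a base of dimension at most $2r$, is equivalent to a bundle of compact topological manifolds. We give necessary and sufficient conditions that require no section and hold up to dimension $3r$, and we show that the ranges are sharp. We also prove that one fibrewise suspension always produces a manifold bundle. Finally, we answer their question on uniqueness of the transfer.

## 1. Introduction

Throughout, $p\colon E\to B$ is a fibration over a finite complex of dimension $d$, with homotopy finite fibres $F_b$. Call $p$ *reducible* if it has a compact TOP reduction, that is, if it is fibre homotopy equivalent to a bundle of compact topological manifolds, possibly with boundary. Define *smoothable* likewise, using smooth bundles.

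### Previous results

Dwyer, Weiss and Williams [DWW] showed that reducibility is equivalent to a lifting problem for the assembly map of Waldhausen's $A(F_b)$. Klein and Williams [KW] proved the following.

* **Theorem B**, their main theorem. If $p$ has a section, the fibres are $r$-connected and $d\le 2r$, then $p$ is reducible.
* **Corollary D.** A sufficiently high fibrewise suspension of any $p$ is reducible.
* **Theorem A.** Four axioms determine the refined Becker–Gottlieb transfer on reducible fibrations. This extends a theorem of Becker and Schultz [BS] on the ordinary transfer of bundles. The case of general fibrations was left as an open question.

Since then, Raptis and Steimle [RS] have reproved the necessity of the lifting condition, and Naef and Stoll [NS1] have derived explicit rational necessary conditions from it. I know of no improvement of the three results above. Theorem B is still the criterion used in [K].

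### New results

For a space $X$ put
$$\bar X=\operatorname{fib}(\Sigma^\infty_+X\to\mathbb S),\qquad \Lambda X=\operatorname{fib}\big(\mathrm{trf}\colon(\bar X\wedge\bar X)_{hC_2}\to\bar X\wedge\bar X\big).$$
Let $W=\operatorname{cofib}(\mathbb S\to A(*))$ be the smooth Whitehead spectrum of a point. Write $\Gamma(B;-)$ for the spectrum of sections of a parametrized spectrum.

The maps $\mathbb S\to\Sigma\bar F_b$ define the stable Euler class $e(p)\in\pi_0\Gamma(B;\Sigma\bar F)$, which vanishes if $p$ has a section. The family of finite spectra $\Sigma^\infty_+F_b$ defines a class in $A(*)^0(B)$, with image $\omega(p)\in W^0(B)$. Set
$$o_1(p)=e(p)\wedge\omega(p)\in\pi_0\Gamma(B;\Sigma\bar F\wedge W).$$
We construct a natural map $\theta\colon\bar X\wedge W\to\Lambda X$ and, when $o_1(p)=0$, a class
$$o_2(p)\in\operatorname{coker}\big(\theta\colon\pi_0\Gamma(B;\bar F\wedge W)\to\pi_0\Gamma(B;\Lambda F)\big).$$

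If $p$ has a section, then $o_1(p)=0$ and $o_2(p)$ is represented by a class $q(p)\in\pi_0\Gamma(B;\Lambda F)$. Section 4 gives a formula for $q(p)$ in terms of the fibrewise free loop transfer. It also defines a simpler, non-equivariant class $\delta(p)\in\pi_1\Gamma(B;\Sigma^\infty F\wedge F)$.

**Theorem 1.** Let the fibres of $p$ be $r$-connected, with $r\ge1$. If $p$ is reducible, then $o_1(p)=0$ and $o_2(p)=0$. Conversely:

(a) If $d\le2r$ and $o_1(p)=0$, then $p$ is reducible.

(b) If $d\le3r$, $o_1(p)=0$ and $o_2(p)=0$, then $p$ is reducible.

Suppose in addition that $p$ has a section.

(c) If $d=2r+1$, then $p$ is reducible if and only if $q(p)=0$. In this case
$$q(p)\in H^{2r+1}\big(B;\,(H\otimes H)/(a\otimes b-(-1)^rb\otimes a)\big),$$
where $H$ is the local system $H_{r+1}(F_b)$.

(d) If $d\le3r$ and $\pi_0\Gamma(B;\Lambda F)$ has no 2-torsion, then $p$ is reducible if and only if $\delta(p)=0$.

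(e) If $d\le 3r$, then $p$ is smoothable if and only if $\omega(p)=0$ and $q(p)=0$.

The Klein–Williams theorem, as stated above, is the case of (a) in which a section exists.

**Theorem 2.** (a) For all $r\ge1$ and $k\ge2$ there is a non-reducible fibration $p_k$ over $S^{kr+1}$ with a section and $r$-connected fibres. Moreover $o_2(p_3)=0$. Thus the bounds $2r$ and $3r$ in Theorem 1(a) and (b) are sharp.

(b) For every $r\ge5$ there is a non-reducible $S^{r+1}$-fibration over a finite complex of dimension $r+5$. Its restriction to the $(r+4)$-skeleton is reducible, although that restriction has no section and is not smoothable.

**Corollary 3.** For $r\ge1$, the least dimension of a base carrying a non-reducible fibration with $r$-connected homotopy finite fibres is exactly $\min(2r+1,\,r+5)$.

The last two results need no hypothesis on dimension or connectivity.

**Theorem 4.** The first unreduced fibrewise suspension $S_BE\to B$ is always reducible. It is smoothable if and only if $\omega(p)=0$.

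**Theorem 5.** On the class of all fibrations with homotopy finite base and fibres:

(a) naturality, normalization and additivity determine the refined transfer;

(b) these three axioms and the product axiom determine the ordinary Becker–Gottlieb transfer.

Part (a) answers the question in [KW] and shows that their product axiom is redundant.

## 2. Known results used

We work in $\infty$-categories, so "natural" means coherently natural. We view $p$ as the functor $b\mapsto F_b$. If a parametrized spectrum $N$ has $(d+1)$-connective fibres, then $\pi_0\Gamma(B;N)=0$.

The spectrum $A(X)$ is the $K$-theory of compact parametrized spectra over $X$. The constant spectra $\mathbb S_{F_b}$ define $\chi(p)\in\pi_0\Gamma(B;A(F))$. Let
$$\alpha\colon X_+\wedge A(*)\to A(X),\qquad \iota\colon\Sigma^\infty_+X\to A(X)$$
be the assembly and unit maps, with cofibres $\mathrm{Wh}^{\rm Top}(X)$ and $\mathrm{Wh}^{\rm Diff}(X)$.

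**(I) The lifting criterion** ([DWW, Cor. 10.18 and §12]; see also [WW, §5]). The fibration $p$ is reducible if and only if $\chi(p)$ maps to zero in $\pi_0\Gamma(B;\mathrm{Wh}^{\rm Top}F)$. It is smoothable if and only if $\chi(p)$ maps to zero in $\pi_0\Gamma(B;\mathrm{Wh}^{\rm Diff}F)$.

**(II) Calculus** [G2, G3].

* The Taylor tower of $A$ at a point converges on simply connected spaces.
* The derivative $\partial_nA$ is non-equivariantly a wedge of $(n-1)!$ spheres of dimension $1-n$. The map $\iota$ is an equivalence on first derivatives (Waldhausen).
* Finitary $n$-homogeneous functors from based spaces to spectra, and maps between them, are classified by their coefficient spectra with $\Sigma_n$-action.
* For $n\ge1$, forgetting base points identifies the homotopy categories of $n$-homogeneous functors on unbased and on based spaces [G3, §4].

**(III) Low degrees** [BW; R]. The spectrum $W$ is 3-connective and $\pi_3W=\mathbb Z/2$. The map $BG\to\Omega^\infty A(*)\to\Omega^\infty W$ is nonzero on $\pi_3$. Here $BG$ classifies stable spherical fibrations.

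**(IV) Traces** [BHM, §5; NiS, §IV.3]. Let $\mathbb T=\mathbb R/\mathbb Z$ and $LX=\operatorname{Map}(\mathbb T,X)$. There is a natural trace $\lambda\colon A(X)\to\Sigma^\infty_+LX$. The map $\lambda\iota$ is the inclusion of constant loops, and $\lambda\alpha$ factors naturally through that inclusion.

For connected based $X$, the trace is $K(R)\to\mathrm{THH}(R)$ for $R=\Sigma^\infty_+\Omega X$. In this form it is natural for all ring maps. The circle action on $\mathrm{THH}(R)$ is loop rotation, and $R\to\mathrm{THH}(R)$ is induced by $\Omega X\subset LX$.

The cyclotomic trace supplies a natural map $\mu\colon A(X)\to(\Sigma^\infty_+LX)_{hC_2}$ and a natural homotopy
$$\mathrm{trf}\circ\mu\simeq(1-\psi)\circ\lambda,\qquad(\psi\gamma)(t)=\gamma(2t).\tag{1}$$
The generator $T$ of $C_2$ acts by half rotation.

## 3. Test classes

Fix $r\ge1$ and $k\ge2$, and put $m=kr$. Let $X=X_1\vee\dots\vee X_k$ with each $X_i=S^{r+1}$, and let $R=\Sigma^\infty_+\Omega X$. For a loop $\gamma$ in $X$, write $\gamma_i$ for its projection to $X_i$.

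Let $x_i\in\pi_rR$ be the reduced class of the standard map $S^r\to\Omega X_i$. The unit $1+x_1\cdots x_k\in\pi_mGL_1R$ gives, through $BGL_1R\to\Omega^\infty A(X)$, a class
$$z_k\in\pi_{m+1}A(X).$$

**Lemma 6.** Let $h\in H_{m+1}(LX)$ be the Hurewicz image of $\lambda z_k$. The map
$$\mathbb T^{k-1}\times LX\to X_1\wedge\dots\wedge X_k,\qquad(t_2,\dots,t_k,\gamma)\mapsto\gamma_1(0)\wedge\gamma_2(t_2)\wedge\dots\wedge\gamma_k(t_k)$$
sends $[\mathbb T^{k-1}]\times h$ to a generator of top homology. In particular, $z_k$ is not in the image of $\alpha$.

*Proof.* Let $\Delta\colon H_j(\Omega Y)\to H_{j+1}(LY)$ be induced by rotation $\mathbb T\times\Omega Y\to LY$. Put $Z=S^{m+1}$, and let $a\in H_m(\Omega Z)$ be the generator.

Since $m\ge2$, we have $H_{m+1}(\Omega Z)=0$. So evaluation $H_{m+1}(LZ)\to H_{m+1}(Z)$ is an isomorphism. It sends $\Delta a$ to $\pm[Z]$. Hence $\lambda\iota[Z]$ has Hurewicz image $\pm\Delta a$.

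Our unit is a based map $Z\to BGL_1R$. Looping it gives a ring map $\varphi\colon\Sigma^\infty_+\Omega Z\to R$. Up to sign, $\varphi$ sends $\iota[Z]$ to $z_k$, and sends $a$ to the Pontryagin product $x_1\cdots x_k$. Naturality in ring maps gives $h=\pm\Delta(x_1\cdots x_k)$.

Thus $\pm h$ is represented by the map $\mathbb T\times(S^r)^k\to LX$ that concatenates $k$ standard loops and rotates the result by $s\in\mathbb T$. Use the coordinates $(s,s+t_2,\dots,s+t_k)$ on $\mathbb T^k$. The composite in the statement then becomes the smash product of $k$ maps $\mathbb T\times S^r\to X_i$, each of degree $\pm1$.

Finally, $h\neq0$ and $H_{m+1}(X)=0$, so $\lambda z_k$ does not come from constant loops. By (IV), $z_k$ is not in the image of $\alpha$. ∎

## 4. The quadratic invariant

Let $X$ be based, so that $\bar X=\Sigma^\infty X$. The formula
$$\epsilon(\gamma)=\gamma(0)\wedge\gamma(1/2)$$
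defines a $C_2$-map $\epsilon\colon\Sigma^\infty_+LX\to\Sigma^\infty X\wedge X$. The maps
$$H_t(\gamma)=\gamma(0)\wedge\gamma(t),\qquad0\le t\le1/2,$$
form a non-equivariant homotopy from $\epsilon\psi$ to $\epsilon$. Together with (1), this gives a natural nullhomotopy
$$\mathrm{trf}\circ\epsilon_{hC_2}\circ\mu\simeq(\epsilon-\epsilon\psi)\lambda\simeq0.$$
So $\epsilon_{hC_2}\mu$ lifts to a natural map
$$q\colon A(X)\to\Lambda X.$$

Now let $t$ run over all of $\mathbb T$ in the formula for $H_t$. Restricting to the summand $\mathbb S^1$ of $\Sigma^\infty_+\mathbb T$ gives
$$\delta\colon\Sigma^\infty_+LX\to\Sigma^{-1}\Sigma^\infty X\wedge X,$$
which is naturally null on constant loops.

For $p$ with a section, define $q(p)=q\chi(p)$ and $\delta(p)=\delta\lambda\chi(p)$. Both classes depend only on the family of cyclotomic maps $\mathbb S\to\Sigma^\infty_+LF_b$ determined by $\mathbb S_{F_b}$. This family is the fibrewise free loop transfer, which is used rationally as an obstruction in [NS1].

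For any spectrum $Y$ with $C_2$-action, $(1-T)\circ\mathrm{trf}$ is naturally null. This gives a natural map
$$u\colon\operatorname{fib}(\mathrm{trf}\colon Y_{hC_2}\to Y)\to\Sigma^{-1}Y.$$
After inverting 2, the source is the desuspended $(-1)$-eigenspace of $T$, and $u$ is naturally split injective.

Let $X=X_1\vee X_2$, and define $\pi\colon X\wedge X\to X_1\wedge X_2$ by $\pi(a\wedge b)=a_1\wedge b_2$. The mixed terms of $X\wedge X$ are freely permuted, and on them the transfer is a diagonal map. Therefore
$$\Lambda X\simeq\Lambda X_1\vee\Lambda X_2\vee\Sigma^{-1}\Sigma^\infty X_1\wedge X_2,\tag{2}$$
and $\pi u$ is the projection onto the last summand.

**Lemma 7.** For $X=X_1\vee X_2$ we have $\pi uq\simeq\pm\pi\delta\lambda$.

*Proof.* Put $f_{s,t}(\gamma)=\gamma_1(s)\wedge\gamma_2(t)$. This is the constant map when $s=t$ in $\mathbb T$. Let $f=\pi\epsilon=f_{0,1/2}$, which is therefore nullhomotopic.

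By construction, $\pi uq$ is the difference of two nullhomotopies of $f(1-T)(1-\psi)\lambda$. One is $\pi(1-T)H\lambda$. The other has the form $fN$, where $N$ is a nullhomotopy of $(1-T)(1-\psi)\lambda$.

Changing $N$ changes this difference by a map that factors through $\Sigma^{-1}f$, which is null. So we may choose $N$ freely. We use the equality $T\psi=\psi$ and the rotation homotopy from $1$ to $T$.

The terms involving $\psi$ are now constant. Hence $\pm\pi uq$ is $\lambda$ followed by the following loop of maps $LX\to X_1\wedge X_2$:

* the path $\pi H$, from $f_{0,0}$ to $f_{0,1/2}$;
* the rotation, from $f_{0,1/2}$ to $f_{1/2,1}$;
* the reverse of $\pi TH$, from $f_{1/2,1}$ to $f_{0,1}$.

The indices trace a path in $\mathbb R^2$ from $(0,0)$ to $(0,1)$. Straightening this path gives the loop $t\mapsto f_{0,t}$, which defines $\pi\delta$. ∎

By the Yoneda lemma, natural maps $\Sigma^\infty_+X\to\Lambda X$ on based spaces are classified by $\pi_0\Lambda S^0$. This group is zero, because the transfer $\Sigma^\infty_+BC_2\to\mathbb S$ is injective on $\pi_0$ and, by Kahn–Priddy, surjective on $\pi_1$.

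So $q\iota$ is naturally null. Fix a nullhomotopy. Then $q$ factors through $\mathrm{Wh}^{\rm Diff}(X)$ and restricts to
$$V(X):=\operatorname{fib}\big(\mathrm{Wh}^{\rm Diff}(X)\to W\big).$$

**Proposition 8.** The map $q\colon V\to\Lambda$ extends to a natural map on unbased spaces and induces an equivalence $P_2V\simeq\Lambda$. If $X$ is $r$-connected with $r\ge1$, then $V(X)$ is $(2r+1)$-connective and the fibre of $q\colon V(X)\to\Lambda X$ is $(3r+1)$-connective.

*Proof.* By (II), $P_1V=0$ and $D_nV=D_nA$ for $n\ge2$. For $r$-connected $X$, the layer $(\partial_nA\wedge X^{\wedge n})_{h\Sigma_n}$ is $(nr+1)$-connective. By convergence, $V(X)$ is $(2r+1)$-connective and the fibre of $V(X)\to P_2V(X)$ is $(3r+1)$-connective.

Let $\sigma$ be the sign representation. The cofibre sequence $S^{-\sigma}\to\mathbb S\to\Sigma^\infty_+C_2$ shows that
$$\Lambda X\simeq(S^{-\sigma}\wedge\bar X\wedge\bar X)_{hC_2}.$$
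So $\Lambda$ is 2-homogeneous, and on based spaces $q$ factors through a map $P_2V\to\Lambda$ of 2-homogeneous functors. Both coefficient spectra have underlying homotopy type $\mathbb S^{-1}$. Let $n$ be the degree of the map between them.

Take $X=S^{r+1}\vee S^{r+1}$. On cross effects, $P_2V\to\Lambda$ is a degree $n$ self-map of $\mathbb S^{2r+1}$. By (2), the image of
$$\pi uq\colon\pi_{2r+1}A(X)\to\mathbb Z$$
therefore lies in $n\mathbb Z$. Lemmas 6 and 7 give $\pi uq(z_2)=\pm1$. Hence $n=\pm1$, and $P_2V\simeq\Lambda$ on based spaces.

Both functors are defined and 2-homogeneous on unbased spaces. The equivalence extends to unbased spaces by the last statement of (II). ∎

## 5. Proof of Theorem 1

Assembly and the map $X\to*$ give natural maps
$$X_+\wedge W\to\mathrm{Wh}^{\rm Diff}(X)\to W.$$
The first has cofibre $\mathrm{Wh}^{\rm Top}(X)$. The composite has cofibre $\Sigma\bar X\wedge W$. The octahedral axiom gives a natural cofibre sequence
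$$\bar X\wedge W\xrightarrow{\ \bar\alpha\ }V(X)\xrightarrow{\ j\ }\mathrm{Wh}^{\rm Top}(X)\xrightarrow{\ \partial\ }\Sigma\bar X\wedge W.\tag{3}$$
It also shows that $\mathrm{Wh}^{\rm Diff}(X)\to\mathrm{Wh}^{\rm Top}(X)\to\Sigma\bar X\wedge W$ is the projection to $W$ followed by $e\wedge1$.

Let $\mathfrak w\in\pi_0\Gamma(B;\mathrm{Wh}^{\rm Top}F)$ be the image of $\chi(p)$. Pushing $\mathbb S_{F_b}$ forward to a point gives $\Sigma^\infty_+F_b$, so $\partial\mathfrak w=o_1(p)$.

If this class vanishes, choose $y\in\pi_0\Gamma(B;VF)$ with $jy=\mathfrak w$. It is unique modulo the image of $\bar\alpha$. Define
$$\theta=q\bar\alpha,\qquad o_2(p)=[qy].$$
By (I), $p$ is reducible exactly when $\mathfrak w=0$. In that case both obstructions vanish.

**(a)** If $d\le2r$, then $\pi_0\Gamma(B;VF)=0$ by Proposition 8. So $o_1(p)=0$ implies $\mathfrak w=0$.

**(b)** If $d\le3r$, Proposition 8 shows that $q$ is injective on $\pi_0\Gamma(B;VF)$. So $qy=q\bar\alpha x$ implies $y=\bar\alpha x$, and then $\mathfrak w=0$.

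Now let $i$ be a section. It splits $\mathrm{Wh}^{\rm Diff}(F_b)$ naturally as $W\vee V(F_b)$. The image of $\chi(p)$ has the form $i_*\omega(p)+y$. The first term comes from assembly, so $jy=\mathfrak w$. The first term is also killed by $q$, because $\Lambda(*)=0$. Hence $q(p)=qy$, and $q(p)$ represents $o_2(p)$.

**(c)** The lowest homotopy group of $\Lambda F_b$ is $\pi_{2r+1}$. It is the group of coinvariants of $H\otimes H$ under the swap, with sign $(-1)^{r+1}$ from the smash product and a further $-1$ from $S^{-\sigma}$. For $d=2r+1$ this identifies $\pi_0\Gamma(B;\Lambda F)$ with the stated cohomology group. It also shows that this group maps isomorphically to $\pi_0\Gamma(B;H\mathbb Z\wedge\Lambda F)$.

Since $2r+1\le3r$, it suffices by (b) to show that the composite
$$\Sigma^\infty X\wedge W\xrightarrow{\ \theta\ }\Lambda X\to H\mathbb Z\wedge\Lambda X$$
is naturally null on based spaces. The target is a reduced functor, so by Yoneda it is enough to treat $X=S^0$.

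The spectrum $\Lambda S^0=\mathbb{RP}^\infty_{-1}$ is the Thom spectrum of $-\sigma$. Its integral homology groups are all $0$ or $\mathbb Z/2$. So $H\mathbb Z\wedge\Lambda S^0$ is a product of shifts of $H\mathbb F_2$.

Let $U$ be the Thom class, of degree $-1$, and let $t$ generate $H^1(\mathbb{RP}^\infty;\mathbb F_2)$. Then $Sq^iU=t^iU$ for all $i$, so $U$ generates the mod 2 cohomology over the Steenrod algebra. Since $H^{-1}(W;\mathbb F_2)=0$, the map $W\to\Lambda S^0$ is zero in mod 2 cohomology. The composite is therefore null.

**(d)** If $p$ is reducible, then $\lambda\chi(p)$ comes from constant loops, so $\delta(p)=0$.

For the converse, $\delta\lambda\iota$ is naturally null. So $\delta\lambda$ induces a map $V(X)\to\Sigma^{-1}\Sigma^\infty X\wedge X$, which sends $y$ to $\delta(p)$. By Proposition 8, this map has the form $u'q$ for a natural map $u'$ defined on $\Lambda X$.

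The target has coefficient spectrum $C_{2+}\wedge\mathbb S^{-1}$. So $u'$ is determined by one integer, the degree of $\pi u'$ on the last summand of (2). Lemma 7 gives $u'\simeq\pm u$, and hence $\delta(p)=\pm uq(p)$.

Since $u$ is split injective after inverting 2, $\delta(p)=0$ forces $q(p)$ to be 2-power torsion. By hypothesis $q(p)=0$, and (b) applies.

**(e)** By (I), $p$ is smoothable exactly when $\omega(p)=0$ and $y=0$. For $d\le3r$, the condition $y=0$ is equivalent to $q(p)=0$. ∎

## 6. Sharpness and suspension

**Proof of Theorem 2(a).** The construction is a higher analogue of Goodwillie's mapping torus example in [KW, §1]. Compare also the fibrations used in [LMN] and [NS2].

Use the notation of Section 3, and regard $X\vee S^N$ as a retractive space over $X$. Its space of endomorphisms is $\Omega^N\Sigma^N(\Omega X_+)$, which approximates $\Omega^\infty R$ as $N$ grows. For large $N$, the unit $1+x_1\cdots x_k$ therefore lifts to an $S^m$-family of automorphisms.

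Clutching gives a fibration $p_k$ over $S^{m+1}$ with fibre $X\vee S^N$. It has a section and a fibrewise retraction $\varrho$ to $X$. The spectrum $\varrho_!\mathbb S_{F_b}$ is the sum of $\mathbb S_X$ and the suspension spectrum of the retractive space $F_b$. So the component of $\varrho_*\chi(p_k)$ in $\pi_{m+1}A(X)$ is $\pm z_k$.

If $p_k$ were reducible, then (I) and naturality of assembly would put $z_k$ in the image of $\alpha$. This contradicts Lemma 6.

Now let $k=3$. For large $N$, the retraction identifies $\pi_0\Gamma(S^{m+1};\Lambda F)$ with $\pi_{m+1}\Lambda X$, and $q(p_3)$ with $\pm q(z_3)$. Collapsing any one $X_i$ kills $x_1x_2x_3$, and hence kills $z_3$. These three collapses are jointly injective on $\pi_*\Lambda X$, because $\Lambda X$ is a wedge of terms each involving at most two of the $X_i$. So $q(p_3)=0$. ∎

**Proof of Theorem 2(b).** Put $n=r+2\ge7$, and use mod 2 cohomology. Let $G_n$ be the monoid of self-equivalences of $S^{n-1}$.

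For an $S^{n-1}$-fibration $p$, let $\omega_3\in H^3(B)$ be the image of $\omega(p)$ under the bottom Postnikov map $W\to\Sigma^3H\mathbb F_2$. The Thom class carries $e(p)$ to the Stiefel–Whitney class $w_n$. So $o_1(p)$ maps to $w_n\omega_3$, and it suffices to make this product nonzero.

The cofibre sequence $\Sigma^\infty_+F_b\to\mathbb S\to\Sigma\bar F_b$ gives $\omega(p)=-[\Sigma\bar F]$. Thus $\omega_3$ is a characteristic class of stable spherical fibrations. By (III), it is nonzero on the nontrivial stable spherical fibration $\zeta$ over $S^3$.

Over $K=\mathbb{RP}^\infty\times S^3$, consider the stable spherical fibration $n\sigma+\zeta$. The positive-degree Stiefel–Whitney classes of $\zeta$ vanish, because $Sq^3=Sq^1Sq^2$. So $n\sigma+\zeta$ has $w_n=t^n$ and $w_i=0$ for $i>n$. Since $\omega_3$ is nonzero on $S^3$, we get $w_n\omega_3\ne0$ in $H^{n+3}(K)$.

Let $B'$ be the homotopy pullback $K\times_{BG}BG_n$. The fibre of $B'\to K$ is $G/G_n$. By the theorem of James and Haefliger [H], the map $O/O_n\to G/G_n$ is $(2n-3)$-connected. So in degrees at most $n+2$, the reduced cohomology of $G/G_n$ has a basis $y_n,y_{n+1},y_{n+2}$.

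The classes $w_{n+1},w_{n+2},w_{n+3}$ vanish on $BG_n$. Comparison with $BO_n\to BO$ shows that $y_i$ transgresses to $w_{i+1}$ in $BG_n\to BG$. These classes are zero on $K$, so the $y_i$ are permanent cycles in the Serre spectral sequence of $B'\to K$. Hence $H^{n+3}(K)\to H^{n+3}(B')$ is injective.

Choose a finite complex $B$ of dimension $n+3=r+5$ and a map $B\to B'$ on which $w_n\omega_3$ remains nonzero. The induced $S^{n-1}$-fibration has $o_1\ne0$, so it is not reducible.

Both $w_n$ and $\omega_3$ remain nonzero on the $(r+4)$-skeleton. So the restriction has no section and is not smoothable. It is reducible by Theorem 1(a), because $r+4\le2r$ and $\Sigma\bar F\wedge W$ is $(r+5)$-connective. ∎

**Proof of Corollary 3.** For any $r$-connected $F$, the spectrum $\Sigma\bar F\wedge W$ is $(r+5)$-connective. So Theorem 1(a) gives reducibility whenever $d\le\min(2r,r+4)$. Theorem 2 supplies a counterexample in the next dimension: use $p_2$ if $r\le4$, and part (b) if $r\ge5$. ∎

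**Proof of Theorem 4.** Let $i_0,i_1\colon *\to SF$ be the two cone points. The pushout $SF=*\cup_F*$ gives a cofibre sequence of compact spectra over $SF$, natural in $F$:
$$i_{1!}\mathbb S\to\mathbb S_{SF}\to i_{0!}\Sigma\bar F.$$
By additivity in $K$-theory,
$$\chi(S_Bp)=i_{1*}(1)+i_{0*}[\Sigma\bar F].$$
Each map $i_{k*}\colon A(*)\to A(SF)$ factors naturally through assembly, so (I) gives reducibility.

The image of this class in $\pi_0\Gamma(B;\mathrm{Wh}^{\rm Diff}(SF))$ is $-i_{0*}\omega(p)$, and $i_{0*}$ is split injective. This proves the second claim. ∎

## 7. Uniqueness of the transfer

Call a fibration *admissible* if its base and fibres are homotopy finite, with the empty space allowed. Put $M=p_!\mathbb S$, the parametrized spectrum $b\mapsto\Sigma^\infty_+F_b$. A refined transfer assigns a class $t(E)\in[\mathbb S,M]_B$ to each admissible $E\to B$. The axioms we use are:

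* **Naturality.** The class $t$ commutes with base change and with fibre homotopy equivalences.
* **Normalization.** $t(B\xrightarrow{=}B)=1$.
* **Additivity.** For a fibrewise homotopy pushout $E=E_1\cup_{E_0}E_2$, we have $t(E)=t(E_1)+t(E_2)-t(E_0)$, with all terms pushed forward to $E$.

Becker and Gottlieb's construction satisfies these axioms [BG; KW, §3].

The proof below uses no manifolds. Its pattern is suggested by the identification of stable $K$-theory with THH, due to Waldhausen and Dundas–McCarthy. The device of pulling back along $p$ itself comes from [BS].

### Proof of Theorem 5(a)

Let $\nu$ be the difference of two refined transfers. It is natural and additive, and it vanishes on identity fibrations. We show that $\nu(E)=0$.

**Step 1: extension to spectra.** Fix an admissible $X\to B$. Consider retractive spaces $Y$ over $X$, with retraction $\varrho$, such that $Y\to B$ is admissible. Put
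$$\nu_X(Y)=\varrho_*\nu(Y)-\nu(X)\in\pi_0\Gamma(B;\Sigma^\infty_+X_b).$$
By the additivity axiom, $\nu_X$ is additive on cofibre sequences. In particular it changes sign under suspension.

These $Y$ are compact as retractive spaces. So the shifts of their suspension spectra form a stable subcategory $\mathcal C(X)$ of spectra over $X$. In this subcategory, every equivalence, cofibre sequence and finite family of automorphisms comes from retractive spaces after enough suspensions. Thus $\nu_X$ extends to an additive invariant on $\mathcal C(X)$.

This invariant commutes with base change. It also commutes with pushforward along fibrewise maps $X\to X'$, by additivity for $Y\cup_XX'$. For a map $f\colon E\to X$ of admissible fibrations, taking $Y=E\sqcup X$ gives
$$\nu_X(f_!\mathbb S)=f_*\nu(E).\tag{4}$$

**Step 2: a trace identity.** Let $n\ge2$, $P\in\mathcal C(X)$ and $g\in\pi_{n-1}\operatorname{End}(P)$. Clutching with $1+g$ gives an object $P_g\in\mathcal C(X\times S^n)$, over the base $B\times S^n$. Let
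$$J(g)\in\pi_n\Gamma(B;\Sigma^\infty_+X_b)$$
be the component of $\nu_{X\times S^n}(P_g)$ on the top cell of $S^n$.

Base change along the pinch map $S^n\to S^n\vee S^n$ shows that $J$ is additive in $g$. It is invariant under conjugation. By Step 1, its value on a block triangular matrix is the sum of its values on the diagonal blocks. By additivity in $g$, the same holds for every block matrix.

Let $a\colon P'\to P$ be a map, and let $\beta\in\pi_{n-1}\operatorname{Map}(P,P')$. The identity
$$\begin{pmatrix}1&0\\a&1\end{pmatrix}\begin{pmatrix}0&\beta\\0&0\end{pmatrix}\begin{pmatrix}1&0\\-a&1\end{pmatrix}=\begin{pmatrix}-\beta a&\beta\\-a\beta a&a\beta\end{pmatrix}$$
now gives
$$J(a\beta)=J(\beta a).\tag{5}$$

**Step 3: linearization.** Let $U$ be $M$ or $M^\vee\wedge M$, where $M^\vee$ is the fibrewise dual. Since $B$ and the fibres of $U$ are finite, some suspension of $U$ is the fibrewise suspension spectrum of a sectioned admissible fibration.

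Suspending further gives, for each large $n$, a fibration $X_U$ with section $i$ and $\Sigma^\infty X_U=\Sigma^nU$. Its fibres have connectivity and dimension $n+O(1)$. For $X_M$ we take the fibres $S^n\wedge F_{b+}$.

For $N,N'\in\{\mathbb S,M\}$, adjunction gives
$$\operatorname{Map}(i_!N,i_!N')\simeq\operatorname{Map}_B(N,\,N'\wedge\Sigma^\infty_+\Omega X_U).$$
Call an element of $\pi_{n-1}$ of this space *reduced* if its pushforward to $B$ is zero. The evaluation map $\Sigma^\infty\Omega X_U\to\Sigma^{n-1}U$ is $(2n-O(1))$-connected. By this estimate and Freudenthal's theorem, we can fix $n$ so large that the following hold both over $B$ and after pullback to $E$:

1. Evaluation identifies the reduced elements with $[N,N'\wedge U]$.
2. Every stable map $M^\vee\wedge M\to M$ is induced by a based fibrewise map $X_{M^\vee\wedge M}\to X_M$.
3. Every stable map $\mathbb S\to M$ is induced by a based $S^n$-family of sections of $X_M$.

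The identification in (1) is natural in $N$, $N'$ and $X_U$, and under base change. Composing $J$ with the projection $\Sigma^\infty_+X_U\to\Sigma^nU$, we obtain homomorphisms
$$J\colon[N,N\wedge U]\to[\mathbb S,U].$$

**Step 4: $J$ vanishes on $[M,M\wedge M]_B$.** First take $N=\mathbb S$ and $U=M$, over the base $E$. By item 3, each family $(i_!\mathbb S)_g$ with $g$ reduced has the form $s_!\mathbb S$, for a section $s$ over $E\times S^n$. By (4) and normalization, $J$ vanishes on $[\mathbb S,\mathbb S\wedge M]_E$.

Next let $\phi_0\colon M\to M\wedge(M^\vee\wedge M)$ be coevaluation smashed with the identity. Put
$$\kappa=J(\phi_0)\in[\mathbb S,M^\vee\wedge M]_B=[M,M]_B.$$
Every $\phi\colon M\to M\wedge M$, over $B$ or over $E$, equals $(1\wedge\hat\phi)\phi_0$, where $\hat\phi\colon M^\vee\wedge M\to M$ is its adjoint. By item 2 and compatibility with pushforward,
$$J(\phi)=\hat\phi\circ\kappa.\tag{6}$$

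Over $E$, let $v\colon\mathbb S\to p^*p_!\mathbb S=p^*M$ be the unit of the adjunction, and take $\phi=v\wedge1$. Then $\hat\phi$ is evaluation at $v$, so (6) gives $J(\phi)=p^*\kappa\circ v$.

On the other hand, $\phi$ corresponds to $a\beta$, where $a=i_!v$ and $\beta$ corresponds to the identity $M\to\mathbb S\wedge M$. By (5) and the first paragraph of this step,
$$J(\phi)=J(\beta a)=0.$$

The assignment $\kappa\mapsto p^*\kappa\circ v$ is the adjunction bijection $[p_!\mathbb S,M]_B\cong[\mathbb S,p^*M]_E$. Hence $\kappa=0$, and (6) proves the claim.

**Step 5: conclusion.** Over $B\times S^n$, define
$$f\colon E\times S^n\to X_M\times S^n,\qquad f(x,s)=(s\wedge x,s).$$
At the base point of $S^n$ this map is $i\circ p$. So $f_!\mathbb S=(i_!M)_g$ for some $g$. Its pushforward to $B\times S^n$ is the constant family $M$, so $g$ is reduced. By Step 4, $J(g)=0$ in $[\mathbb S,M]_B$.

By (4) and naturality, $J(g)$ is the top-cell component of
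$$S^n_+\wedge\mathbb S\xrightarrow{1\wedge\nu(E)}S^n_+\wedge M\to S^n\wedge M.$$
That component is $\nu(E)$. Thus $\nu(E)=0$. ∎

### Proof of Theorem 5(b)

Let $\tau(p)\colon\Sigma^\infty_+B\to\Sigma^\infty_+E$ be natural, normalized and additive, and suppose $\tau(p\times p')=\tau(p)\wedge\tau(p')$. We show that $\tau$ is induced by a refined transfer. Write $c_!$ for the colimit over $B$.

Let $Y$ be a homotopy finite retractive space over $B$, with fibrewise suspension spectrum $P$. By naturality, $\tau(Y\times_BE\to Y)$ splits as the sum of $\tau(p)$ and a map
$$\tau_P\colon c_!P\to c_!(P\wedge M).$$
This map is natural in $Y$. The product and normalization axioms give $\tau_{K\wedge P}=1_K\wedge\tau_P$ for finite based complexes $K$. So $\tau_P$ extends naturally to the homotopy category of finite cell spectra over $B$, and the same formula holds for finite spectra $K$.

Costenoble–Waner duality for $B$ [MS, Ch. 18] supplies a finite cell spectrum $\mathcal D$ over $B$ and a class $\eta\in\pi_0c_!\mathcal D$. For every $N$, evaluation on $\eta$ gives bijections
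$$[\mathcal D,N]_B\cong\pi_0c_!N,\qquad[\mathbb S,N]_B\cong\pi_0c_!(\mathcal D\wedge N).$$

By the second bijection, there is a unique $t\in[\mathbb S,M]_B$ with $\tau_{\mathcal D}\eta=c_!(1\wedge t)\eta$. By the first bijection and naturality, $\tau_P$ and $c_!(1\wedge t)$ agree on $\pi_0$ for every finite $P$. Applying this to $(c_!P)^\vee\wedge P$ shows that they agree as maps.

Thus $t$ is the unique class that induces $\tau(f^*p)$ for every $f\colon Y\to B$ with $Y$ homotopy finite. By this uniqueness, $t$ inherits naturality, normalization and additivity from $\tau$. By part (a), $t$ is the refined Becker–Gottlieb transfer. Hence $\tau$ is the ordinary Becker–Gottlieb transfer. ∎
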